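\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}

\title{Normal forms for variational discrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local normal form is derived for variational discrete systems with nonlinear actions, any number of time steps and phase spaces of varying dimension. The linearization along a solution decomposes into `bars', canonical pairs that are present during an interval of time. For every finite evolution, with no assumption on ranks or on the solution set, canonical transformations at the individual steps remove all nonlinear terms except an explicit class which couples a priori free to a posteriori free variables. The remaining terms vanish if and only if a cleanness and constant rank condition holds. Under this condition a finite or infinite evolution is classified by its bars, and a periodic one by its bars and one symplectic map. All pre-- and post--constraints, for all initial and final steps, then become Darboux coordinates simultaneously. As consequences, all gauge symmetries are determined and the Dirac conjecture is proved for translation invariant systems obeying the condition. An example shows that the unconditional normal form has no periodic version.
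\end{abstract}

\section{Introduction}

Lattice field theories, variational integrators and simplicial models of gravity evolve in discrete steps, each governed by a contribution to the action. If the lattice changes along the way, or if the action has gauge symmetries, a step need not define a map between phase spaces. It accepts only data satisfying certain \emph{pre--constraints}, and it returns data which satisfy \emph{post--constraints} and contain undetermined parameters.

The general constraint analysis of such systems is due to Dittrich and H\"ohn \cite{DH}, building on \cite{MW,DGPP,DH0}. Their central result \cite[Theorem 5.1]{DH} concerns one time step and assumes locally constant ranks. It states that the pre--constraints are first class among themselves, that the same holds for the post--constraints, and that the Hessian of the action gives the brackets between the two sets. They deduce that a constraint belonging to both sets generates a symmetry, and they count propagating degrees of freedom. These notions depend on the initial and final step, so the analysis has to be repeated for each such choice. For quadratic actions, H\"ohn \cite{Hoehn} sorted the null vectors at a step into eight types, and K\'aninsk\'y \cite{Kan} studied the symplectic structure of the evolution. For translation invariant systems, Di Bartolo, Gambini, Porto and Pullin \cite{DGPP} left open how first class constraints are related to gauge invariance and to the number of degrees of freedom.

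In the continuum, such questions are handled with canonical coordinates in which the constraints are coordinate functions \cite{MN,HT}. We shall construct coordinates of this kind in the discrete, for all steps at once, and bring the evolution itself into normal form. The building block is a \emph{bar}: one canonical pair which appears at some step, is carried along unchanged and disappears at a later step. The main results are local, near a given solution:
\begin{itemize}
\item Every finite evolution is canonically equivalent to a product of bars perturbed by `resonant' terms of an explicit form (theorem \ref{thm_nf}). No regularity is assumed. This covers solutions at which ranks jump, as happens at flat solutions of 4D Regge Calculus \cite{BD}.
\item A finite or infinite evolution is equivalent to an unperturbed product of bars if and only if it is \emph{uniform}, a condition on the solution sets and on ranks of blocks of the Hessian. The bars are then a complete invariant (theorem \ref{thm_darboux}).
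\item A uniform periodic system is, by periodic transformations, a product of finite bars and an unconstrained system (theorem \ref{thm_per}). Without uniformity there is in general no periodic normal form, even with resonant terms (theorem \ref{thm_counter}).
\item For uniform systems the bars give all constraints, their classes and all gauge symmetries. This answers the question of \cite{DGPP} for such systems (section \ref{sec_con}).
\end{itemize}

The linear part of this picture is close to known results, and we claim no novelty for it. It is a symplectic version of the interval decomposition of Gabriel \cite{Gab}, whose `barcode' terminology we take from zigzag persistence \cite{CdS}, and it belongs to the theory of systems of forms and linear maps \cite{Ser}. Linear canonical relations and coisotropic pairs were studied in \cite{BT,LBW,LW,Lor}. The contribution of this article is the nonlinear theory. In the special case of two moves that begin and end at a point, it reduces to classical statements: the splitting lemma for critical points \cite{GM}, read as a statement on two Lagrangian submanifolds \cite{GG}, and the normal form for clean Lagrangian intersections \cite[\S21.2]{Hor}.

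Section \ref{sec_pre} fixes the setting and section \ref{sec_lin} treats linear systems. Section \ref{sec_nf} proves the general normal form, and section \ref{sec_uni} determines when it is linear. Section \ref{sec_con} draws the consequences for constraints and symmetries, and section \ref{sec_concl} concludes. Two proofs are placed in appendices.

\section{Preliminaries: evolution moves and bars}\label{sec_pre}

All manifolds, functions and maps are germs. They may be taken either all $C^\infty$ or all real analytic.

\subsection{Systems and their solutions}

An action $S_n(x_{n-1},x_n)$ on $\cq_{n-1}\times\cq_n$ relates the phase spaces $\cp_{n-1}=T^*\cq_{n-1}$ and $\cp_n=T^*\cq_n$ through
\[
p^{n-1}=-\frac{\p S_n}{\p x_{n-1}},\qquad p^n=\frac{\p S_n}{\p x_n}.
\]
These equations define a Lagrangian submanifold for the form $\omega_n-\omega_{n-1}$, whatever the dimensions $d_n=\dim\cq_n$. This is the only property needed for the normal forms.

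\begin{Definition}
A \emph{system} on an interval $\T\subset\Z$ consists of symplectic manifolds $\cp_n$ with base points $\bar z_n$, $n\in\T$, and Lagrangian submanifolds $L_n\subset\cp_{n-1}\times\cp_n$ through $(\bar z_{n-1},\bar z_n)$, one for each \emph{move} $(n-1)\to n$. An \emph{equivalence} of two systems is a family of base point preserving symplectomorphisms $\varphi_n:\cp_n\to\tilde\cp_n$ with $(\varphi_{n-1}\times\varphi_n)(L_n)=\tilde L_n$. A system on $\Z$, or an equivalence, is \emph{periodic} if its data repeat with a fixed period $N$, and \emph{translation invariant} if $N=1$.
\end{Definition}

The local moves of \cite[section 4]{DH} are Lagrangian relations too. Bulk variables are included by inserting an extra step, at which they are created with zero momentum.

For a \emph{window} $[a,b]\subset\T$, let $\cm_{ab}$ be the set of solutions $(z_a,\dots,z_b)$, that is, $(z_{n-1},z_n)\in L_n$ for $a<n\le b$. Its images in $\cp_a$ and $\cp_b$ are the pre-- and post--constraint sets of the effective move $a\to b$. Replacing $\cp_n$ and $L_n$ by their tangent spaces at the base points gives the \emph{linearization}, with solution spaces $\cm^{\rm lin}_{ab}$.

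\begin{Definition}\label{def_uni}
A window $[a,b]$ is \emph{uniform} if
\begin{itemize}
\item[(U1)] $\cm_{ab}$ is a submanifold of the same dimension as $\cm^{\rm lin}_{ab}$, and
\item[(U2)] the projection $\cm_{ab}\to\cp_b$ has constant rank.
\end{itemize}
A system is uniform if all its windows are.
\end{Definition}

For an action, consider the Hessian of $S_{a+1}+\dots+S_b$ in $x_a,\dots,x_b$, and put
\begin{equation}\label{ranks}
\begin{aligned}
r_{ab}&=\text{rank of the block with rows }a<n<b\text{ and columns }a\le n\le b,\\
s_{ab}&=\text{rank of the block with rows }a<n\le b\text{ and columns }a\le n<b.
\end{aligned}
\end{equation}
The kernel of the first block consists of the linearized solutions. The kernel of the second consists of those with $\delta x_b=\delta p^b=0$. Thus (U1) says that the equations of motion cut out a submanifold of codimension $r_{ab}$, and then (U2) says that $s_{ab}$ is constant along it. For a single move this is the constant rank condition on the Lagrangian two--form assumed in \cite{DH}.

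\subsection{Bars}

\begin{Definition}\label{def_bar}
A \emph{bar} $\beta$ is a linear system with a first step $i_\beta$ and a last step $j_\beta\ge i_\beta$. Its phase space is a plane with Darboux coordinates $(q_\beta,p_\beta)$ at the steps $i_\beta\le n\le j_\beta$, and a point otherwise. Moves between two planes are the identity.
\begin{itemize}
\item The move $(i_\beta-1)\to i_\beta$ imposes $p_\beta=0$ at step $i_\beta$. If $\T$ contains no such move, we put $i_\beta=-\infty$.
\item The move $j_\beta\to(j_\beta+1)$ imposes $p_\beta=0$ at step $j_\beta$, or, if $i_\beta$ is finite, possibly $q_\beta=0$ instead. If $\T$ contains no such move, we put $j_\beta=+\infty$.
\end{itemize}
A bar with both ends finite is a \emph{gauge bar} if it ends with $p_\beta=0$, and a \emph{second class bar} if it ends with $q_\beta=0$. A \emph{barcode} is a family of bars of which finitely many are present at each step. Its \emph{model} is the product of these bars.
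\end{Definition}

\section{Linear systems and their barcodes}\label{sec_lin}

We state the linear classification in a form that can later be applied to infinite nonlinear evolutions.

\begin{Theorem}\label{thm_lin}
Suppose that the restriction of a system to each finite window is equivalent to a linear system.
\begin{itemize}
\item[(i)] The system is equivalent to the model of a barcode. If it is linear, the equivalence can be chosen linear.
\item[(ii)] If the system is periodic, it is periodically equivalent to the product of the model of a periodic barcode of finite bars and a periodic system whose moves are symplectomorphisms $f_n:R_{n-1}\to R_n$.
\end{itemize}
\end{Theorem}

\begin{proof}
See appendix \ref{app_lin}.
\end{proof}

The \emph{barcode of a system} is defined to be that of its linearization. To see that it is unique, let $N_{ab}$ be the rank of $\omega_b$ on the image of $\cm^{\rm lin}_{ab}$. This is the number of propagating degrees of freedom of \cite{DH} for the linearized system. Let $G_{ab}$ be the dimension of the space of linearized solutions vanishing at $a$ and $b$, which is the excess of \cite{LBW}. In the model,
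\[
N_{ab}=2\,\#\{\beta:\ i_\beta\le a,\ j_\beta\ge b\},\qquad
G_{ab}=\#\{\text{gauge bars}:\ a<i_\beta,\ j_\beta<b\}.
\]
Hence the number of bars on $[i,j]$, and the number of gauge bars among them, are
\[
\tfrac12\,(N_{ij}-N_{i-1,j}-N_{i,j+1}+N_{i-1,j+1})
\quad\text{and}\quad
G_{i-1,j+1}-G_{i,j+1}-G_{i-1,j}+G_{ij}.
\]
Bars with an infinite end are counted likewise from the extreme or limiting values of $N_{ab}$. For an action, counting dimensions of the kernels in (\ref{ranks}) gives, for $a<b$,
\[
N_{ab}=2(s_{ab}-r_{ab}),\qquad G_{ab}=\sum_{a<n<b}d_n-r_{ab}.
\]

\begin{Example}
The scalar field evolutions (A), (B), (C) of \cite[section 5.2]{DH} have $(d_0,d_1,d_2)=(3,3,2)$, $(2,3,2)$ and $(3,2,3)$. By the counts given there, each has two bars $(-\infty,\infty)$. In addition, (A) has a bar $(-\infty,1]$, (B) has a second class bar $[1,1]$, and (C) has bars $(-\infty,0]$ and $[2,\infty)$.
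\end{Example}

\begin{Example}
Take $S_n=\frac12(\phi_n-\phi_{n-1}-A_n)^2$, with momenta $\pi,E$ conjugate to $\phi,A$. The primary post--constraint $\pi+E$ differs from the primary pre--constraint $E$, so the coincidence criterion of \cite{DH} detects no symmetry at the primary level. In the Darboux coordinates
\[
(q_1,p_1)=(\phi,\ \pi+E),\qquad (q_2,p_2)=(\phi-A+E,\ -E)
\]
the move reads $p_2=0$, $(q_2',p_2')=(q_1,p_1)$, $p_1'=0$. There is one gauge bar $[n,n+1]$ for each $n$. It is the symmetry $\delta\phi_n=\delta A_n=-\delta A_{n+1}$.
\end{Example}

\section{Normal form for arbitrary actions}\label{sec_nf}

Let $\T=\{0,\dots,K\}$. By theorem \ref{thm_lin} there are Darboux coordinates $(q_\beta,p_\beta)$ at every step in which each $L_n$ is tangent, at the origin, to the corresponding move of the model. All further changes of coordinates will be tangent to the identity.

\subsection{Generating functions and resonant terms}

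Fix a move $(n-1)\to n$ and mark the coordinates at step $n$ by a prime. A bar is \emph{continuing} if it is present at both steps, \emph{dying} if $j_\beta=n-1$, and \emph{born} if $i_\beta=n$. For a born bar put $\lambda_\beta=q'_\beta$. For a dying bar put $(\mu_\beta,\eta_\beta)=(p_\beta,-q_\beta)$ if it is second class, and $(\mu_\beta,\eta_\beta)=(q_\beta,p_\beta)$ otherwise. In the model, $\lambda$ and $\mu$ are the a priori and a posteriori free parameters of \cite{DH}.

The \emph{move coordinates} are $\lambda$, $\mu$ and the $q_\beta,p'_\beta$ of the continuing bars. They are coordinates on $L_n$. Since $L_n$ is Lagrangian, there is a unique function $F$ of them, with vanishing two--jet at the origin, such that $L_n$ is given by
\begin{equation}\label{gen}
\begin{gathered}
q'_\beta=q_\beta+\frac{\p F}{\p p'_\beta},\qquad p_\beta=p'_\beta+\frac{\p F}{\p q_\beta}\quad\text{(continuing)},\\
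\eta_\beta=\frac{\p F}{\p\mu_\beta}\quad\text{(dying)},\qquad
p'_\beta=-\frac{\p F}{\p\lambda_\beta}\quad\text{(born)}.
\end{gathered}
\end{equation}
The model corresponds to $F=0$.

We also group the move coordinates by the first step of their bars. For $1\le a\le n$, the bars with $i_\beta=a$ contribute
\begin{itemize}
\item $u_a$: the $q_\beta$ of continuing bars, the $\mu_\beta=q_\beta$ of dying gauge bars, and $\lambda$ if $a=n$;
\item $v_a$: the $p'_\beta$ of continuing bars and the $\mu_\beta=p_\beta$ of dying second class bars.
\end{itemize}
Thus $u_n=\lambda$, and $v_n$ is empty. The move coordinates of the bars with $i_\beta=-\infty$ are denoted by $w$.

\begin{Definition}
The function $F$, and the move it generates, are \emph{triangular} if
\begin{equation}\label{tri}
F=\sum_{a=1}^nF^a(u_a;\ u_{a-1},v_{a-1},\dots,u_1,v_1,w),\qquad F^a\big|_{u_a=0}=0 .
\end{equation}
They are \emph{resonant} if in addition $F|_{\mu=0}=0$.
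\end{Definition}

A resonant monomial therefore contains a variable $\mu$ which the move forgets, and its most recently born variables are all of the kind that was free at birth.

\begin{Theorem}\label{thm_nf}
Every system with finitely many steps is equivalent to one in which each move $L_n$ is given by (\ref{gen}) with a resonant function $F_n$.
\end{Theorem}

\subsection{Removal of the non--resonant terms}

The proof consists of one sweep backward in time and one sweep forward. The point is that the second sweep does not undo the first.

At any step and for $a\ge0$, let $Z_a$ be the subspace on which $q_\beta=0$ for all bars with $i_\beta>a$. Call a symplectomorphism tangent to the identity \emph{triangular} if
\begin{itemize}
\item for each $a\ge1$, it leaves the $q_\beta$ with $i_\beta=a$ unchanged on $Z_a$, and
\item it leaves the $q_\beta,p_\beta$ with $i_\beta=-\infty$ unchanged on $Z_0$.
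\end{itemize}
Since $Z_a\subset Z_b$ for $a<b$, such a map sends every $Z_a$ into itself.

\begin{Lemma}\label{lem_tri}
If a move $L$ and maps $\varphi$ of $\cp_{n-1}$ and $\varphi'$ of $\cp_n$ are triangular, then so is the move $\tilde L=(\varphi\times\varphi')(L)$.
\end{Lemma}

\begin{proof}
Let $L^{(a)}\subset L$ be the submanifold on which $u_b=0$ for all $b>a$. The function $F$ is triangular if and only if $\p F/\p v_a=0$ on $L^{(a)}$ for each $a\ge1$, and $F=0$ on $L^{(0)}$. Necessity is clear. For sufficiency, note that $F|_{L^{(a)}}$ is then independent of $v_b$ for all $b\ge a$, and take $F^a=F|_{L^{(a)}}-F|_{L^{(a-1)}}$. By (\ref{gen}), triangularity is therefore equivalent to the conjunction of the following conditions.
\begin{itemize}
\item[(T$_a$)] On $L^{(a)}$, $a\ge1$, the continuing bars with $i_\beta=a$ satisfy $q'_\beta=q_\beta$, and the dying second class bars with $i_\beta=a$ satisfy $q_\beta=0$.
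\item[(T$_0$)] On $L^{(0)}$, the bars with $i_\beta=-\infty$ satisfy the equations of the model.
\end{itemize}
The conditions (T$_b$) for $b>a$ imply $L^{(a)}\subset Z_a\times Z_a$. Hence
\[
(\varphi\times\varphi')(L^{(a)})\subset\tilde L\cap(Z_a\times Z_a)\subset\tilde L^{(a)}.
\]
The outer terms are submanifolds of equal dimension, so they coincide. The maps $\varphi,\varphi'$ do not change, on $Z_a$, the coordinates occurring in (T$_a$). Thus $\tilde L$ satisfies (T$_a$) for all $a\ge0$.
\end{proof}

\begin{Lemma}\label{lem_abs}
Let a move be generated by $F$.
\begin{itemize}
\item[(i)] A canonical change of coordinates at step $n-1$ achieves $F|_{\lambda=0}=0$.
\item[(ii)] A canonical change of coordinates at step $n$ achieves $F|_{\mu=0}=0$. It is triangular if $F$ is triangular.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $H(q,p',\mu)=F|_{\lambda=0}$. Define coordinates $(Q,\Pi)$ for the continuing and $(\mu,\tilde\eta)$ for the dying bars by the generating function $q\cdot\Pi+\mu\cdot\tilde\eta+H(q,\Pi,\mu)$:
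\[
Q=q+\frac{\p H}{\p p'},\qquad p=\Pi+\frac{\p H}{\p q},\qquad \eta=\tilde\eta+\frac{\p H}{\p\mu},
\]
with $H$ evaluated at $(q,\Pi,\mu)$. By the implicit function theorem this is a canonical transformation tangent to the identity. Comparison with (\ref{gen}) shows that $\Pi=p'$, $Q=q'$ and $\tilde\eta=0$ on $L\cap\{\lambda=0\}$. So all derivatives of the new generating function along $\{\lambda=0\}$ vanish, and it vanishes there.

(ii) Let $H(q,\lambda,p')=F|_{\mu=0}$. Define coordinates $(Q,\Pi)$ at step $n$ by
\begin{equation}\label{fwd}
\begin{aligned}
q'_\beta&=Q_\beta+\frac{\p H}{\p p'_\beta},&\Pi_\beta&=p'_\beta+\frac{\p H}{\p q_\beta}&&\text{(continuing)},\\
q'_\beta&=Q_\beta,&\Pi_\beta&=p'_\beta+\frac{\p H}{\p\lambda_\beta}&&\text{(born)},
\end{aligned}
\end{equation}
where $Q$ is substituted for $(q,\lambda)$ in $H$. This is the canonical transformation generated by $Q\cdot p'+H$. On $L\cap\{\mu=0\}$ the continuing bars satisfy $(Q_\beta,\Pi_\beta)=(q_\beta,p_\beta)$ and the born bars satisfy $\Pi_\beta=0$. As before, the new generating function vanishes on $\{\mu=0\}$.

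If $F$ is triangular, so is $H$. We show by descending induction on $a$ that $Q_\beta=q'_\beta$ on $Z_a$ for $i_\beta=a$. For $a=n$ this is part of (\ref{fwd}). For $a<n$, the induction hypothesis gives $Q_\beta=0$ on $Z_a$ for all $i_\beta>a$. So $H$ is evaluated at points with $u_b=0$ for $b>a$, where $\p H/\p v_a=0$, and (\ref{fwd}) gives the claim. On $Z_0$ all $u_b$ vanish, so $\p H/\p w=0$ and the bars with $i_\beta=-\infty$ are unchanged.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_nf}]
Apply lemma \ref{lem_abs}(i) to the moves $n=K,K-1,\dots,1$ in turn. The change at step $n-1$ does not affect the later moves. In the end every $F_n$ vanishes at $\lambda=0$, so it is triangular with the single term $a=n$.

Now apply lemma \ref{lem_abs}(ii) to the moves $n=1,2,\dots,K$ in turn. The change at step $n$ affects only $L_n$ and $L_{n+1}$. It is triangular, so both moves stay triangular by lemma \ref{lem_tri}. It makes $L_n$ resonant, and no later change affects $L_n$.
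\end{proof}

\begin{Example}\label{ex_pseudo}
Let $\cq_0$ be a point, $x_1=(t,y)$, $x_2=x$, $S_1=0$ and $S_2=xy+ty^2$. At the origin the barcode consists of a gauge bar $[1,1]$, carried by $t$, and a bar $[1,\infty)$, carried by $y$. With $(q',p')=(p_x,-x)$ at step $2$, the system is in normal form with $F_1=0$ and $F_2=-ty^2$. Both Lagrangian two--forms have constant rank. Nevertheless the equations of motion force $y=x=0$, so the effective post--constraints at step $2$ are $x=p_x=0$, which are second class. Thus the first class property of \cite[Theorem 5.1]{DH} does not pass to effective moves without a condition such as (U1).
\end{Example}

\section{Uniform systems}\label{sec_uni}

\subsection{A Darboux theorem}

The next theorem shows in particular that a nonzero family of resonant terms can never be transformed away completely.

\begin{Theorem}\label{thm_darboux}
A system on a finite or infinite interval is equivalent to the model of its barcode if and only if it is uniform. On a finite interval, this holds if and only if all $F_n$ vanish in one, and then in every, normal form of theorem \ref{thm_nf}. In particular, two uniform systems are equivalent if and only if their barcodes agree.
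\end{Theorem}

\begin{proof}
Linear systems are uniform, and uniformity is invariant under equivalence. For a finite interval it therefore suffices to show that a uniform system in normal form has $F_n=0$ for all $n$.

Suppose not. Let $n$ be minimal with $F:=F_n\ne0$, and let $a$ be maximal with $F^a\ne0$ in (\ref{tri}). Then $F$ depends only on $u_a$ and on the variables of bars with $i_\beta<a$. We show that uniformity of the window $[a-1,n]$ forces $\p F/\p u_a=0$. This gives $F^a=0$, a contradiction.

The moves before $n$ are those of the model. So a point of $L_n$ extends to a solution on $[a-1,n]$ exactly if $p_\beta=0$ at step $n-1$ for all bars present there with $i_\beta\ge a$. The extension is unique up to the data of bars which ended before step $n-1$, and these form an independent vector space $E$. Hence $\cm_{a-1,n}=E\times\cm$, where $\cm\subset L_n$ is defined by the following equations for the bars with $i_\beta\ge a$:
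\begin{gather}
p'_\beta=-\frac{\p F}{\p q_\beta}\quad\text{(continuing)},\qquad \mu_\beta=0\quad\text{(dying, second class)},\label{m1}\\
\frac{\p F}{\p\mu_\beta}=0\quad\text{(dying, gauge)}.\label{m2}
\end{gather}
Equations (\ref{m1}) express the $v_b$, $b\ge a$, through the other move coordinates, because $F$ does not depend on these $v_b$. They define a submanifold $\cm'$ parametrized by the other move coordinates. Equations (\ref{m2}) have no linear part, so $\dim\cm^{\rm lin}_{a-1,n}=\dim E+\dim\cm'$. By (U1), $\cm=\cm'$. Thus (\ref{m2}) holds identically, and $F$ does not depend on those components of $u_a$ which belong to dying bars.

Next consider the projection $\rho:\cm\to\cp_n$. At the origin, the kernel of $d\rho$ is spanned by the $\mu$--directions among the parameters of $\cm$. So $\rho$ immerses the slice $Y=\cm\cap\{\mu=0\}$, and $\dim Y$ equals the rank of $\rho$. By (U2) and the constant rank theorem, $\rho(\cm)=\rho(Y)$ as germs.

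Let $\beta$ be a continuing or born bar with $i_\beta=a$, and let $u_\beta$ be its component of $u_a$. By (\ref{gen}) and (\ref{m1}), $p'_\beta=-\p F/\p u_\beta$ on $\cm$. Since $F|_{\mu=0}=0$, this vanishes on $Y$. But $p'_\beta$ is a function on $\cp_n$ and $\rho(\cm)=\rho(Y)$, so it vanishes on all of $\cm$. Hence $\p F/\p u_\beta=0$ identically, which completes the contradiction.

For an infinite uniform system, we have now shown that each finite window is equivalent to a linear system. Theorem \ref{thm_lin}(i) gives an equivalence with a model. Differentiating it at the base points shows that this is the model of the barcode of the system.
\end{proof}

Without uniformity the barcode is not a complete invariant. Let $\cq_0$ and $\cq_2$ be points, $S_1=0$ and $S_2=f(x_1)$. The local algebra of $L_1\cap L_2$, namely functions modulo the partial derivatives of $f$, is an invariant. So the actions $f=x^k$, $k\ge3$, are pairwise inequivalent, although each has a single gauge bar. More generally, the classification of non--uniform systems contains that of degenerate critical points of functions \cite{GG}.

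\subsection{Periodic and translation invariant systems}

\begin{Theorem}\label{thm_per}
A system of period $N$ is uniform if and only if it is periodically equivalent to a product as in theorem \ref{thm_lin}(ii). Two uniform systems of period $N$ are periodically equivalent if and only if their barcodes agree and their maps $f=f_N\circ\dots\circ f_1$ are symplectically conjugate. For $N=1$ and $\dim\cp=2d$, uniformity needs to be checked only on windows of at most $d+1$ moves.
\end{Theorem}

\begin{proof}
A uniform system satisfies the hypothesis of theorem \ref{thm_lin} by theorem \ref{thm_darboux}. Conversely, each window of such a product is equivalent to a linear system.

In the product, consider the points at step $0$ which lie on solutions over a sufficiently long window. They form a submanifold whose quotient by the null directions of $\omega_0$ is $R_0$, and the evolution over one period induces $f$ on this quotient. So the conjugacy class of $f$ is an invariant. Conversely, a periodic change of coordinates on the $R_n$ achieves $f_1=\dots=f_{N-1}=\mathrm{id}$, and then $f$ and the barcode determine the product.

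Let $N=1$. By theorem \ref{thm_lin}(ii), applied to the linearization, every bar with a finite end is finite. A bar with $\ell$ steps has $\ell$ translates present at each step, so $\ell\le d$. The proof of theorem \ref{thm_darboux} uses the window $[a-1,n]$ only when $u_a$ is nonempty. This requires a bar with $i_\beta=a$ and $j_\beta\ge n-1$, so the window has at most $d+1$ moves.
\end{proof}

One might hope for a common generalization of theorems \ref{thm_nf} and \ref{thm_per}. It would bring any periodic system, by periodic transformations, into the form (\ref{gen}) with resonant functions, up to symplectomorphisms of the planes of the bars $(-\infty,\infty)$. This is false.

\begin{Theorem}\label{thm_counter}
There is a real analytic translation invariant system on $\R^6$ which cannot be brought into this form by any translation invariant $C^\infty$ equivalence.
\end{Theorem}

\begin{proof}
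See appendix \ref{app_counter}.
\end{proof}

\section{Constraint analysis in normal form}\label{sec_con}

Throughout this section the system is uniform, and we use the coordinates of theorem \ref{thm_darboux} or \ref{thm_per}.

\subsection{Constraints and propagating degrees of freedom}

\begin{Corollary}\label{cor_con}
One set of Darboux coordinates at step $n$ has the following property for all $a\le n\le b$. The post--constraints of the effective move $a\to n$ and the pre--constraints of the effective move $n\to b$ are the coordinate functions listed below, where $\beta$ runs over the bars present at $n$.
\begin{center}
\upshape
\begin{tabular}{llll}
\hline
bar & post & pre & role\\
\hline
$i_\beta\le a$, $j_\beta\ge b$ & none & none & propagates from $a$ to $b$\\
$i_\beta>a$, $j_\beta\ge b$ & $p_\beta$ & none & first class\\
$i_\beta\le a$, $j_\beta<b$ & none & $p_\beta$ or $q_\beta$ & first class\\
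$i_\beta>a$, $j_\beta<b$, gauge & $p_\beta$ & $p_\beta$ & first class, coinciding\\
$i_\beta>a$, $j_\beta<b$, second class & $p_\beta$ & $q_\beta$ & second class pair\\
\hline
\end{tabular}
\end{center}
The reduced phase space at $n$ is the product of the planes in the first row. It has dimension $N_{ab}$, and the evolution identifies these spaces for all $n\in[a,b]$.
\end{Corollary}

\begin{proof}
The system is the product of its bars, and for one bar the table is definition \ref{def_bar}.
\end{proof}

This strengthens \cite[Theorem 5.1]{DH}: the brackets hold exactly, off the constraint surface as well, and simultaneously for all $a$ and $b$. Case (a) of \cite[section 5.3]{DH} is the fourth row, case (b) comprises the second and third rows, and case (c) is the last row. When $a$ and $b$ change, the bars stay the same and only move between rows.

\subsection{Gauge symmetries}

For a gauge bar $\beta$, adding a constant to $q_\beta$ at all steps of $[i_\beta,j_\beta]$ maps solutions to solutions. We call this the \emph{shift} of $\beta$. The following extends \cite[Theorem 5.2]{DH} to symmetries that involve several steps, and supplies its converse.

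\begin{Corollary}\label{cor_sym}
Two solutions on $[a,b]$ have the same canonical data at $a$ and at $b$ if and only if they differ by shifts of the $G_{ab}$ gauge bars with $a<i_\beta$ and $j_\beta<b$. If the system comes from an action, each shift extends to an exact off--shell symmetry of the action. Its generator changes only $x_{i_\beta},\dots,x_{j_\beta}$ and depends only on $x_{i_\beta-1},\dots,x_{j_\beta+1}$.
\end{Corollary}

\begin{proof}
The first statement is checked bar by bar. For the second, write $[i,j]$ for the bar and $S=S_i+\dots+S_{j+1}$. Let $E_\alpha=\p S/\p x^\alpha$, where $x^\alpha$ runs over the components of $x_i,\dots,x_j$. By (U1), the $E_\alpha$ generate the ideal of $\cm_{i-1,j+1}$ in configuration space.

The shift is generated by a vector field $X^\alpha\p_\alpha$ tangent to $\cm_{i-1,j+1}$. Extend the $X^\alpha$ arbitrarily off this submanifold. The shift preserves the equations of motion and the momenta at $i-1$ and $j+1$. Hence on solutions it is a null vector of the full Hessian of $S$, including the rows $i-1$ and $j+1$. It follows that $X^\alpha E_\alpha$ vanishes on $\cm_{i-1,j+1}$ together with its differential. By Taylor's formula, $X^\alpha E_\alpha=A^{\alpha\gamma}E_\alpha E_\gamma$ for some functions $A^{\alpha\gamma}$. The vector field $(X^\alpha-A^{\alpha\gamma}E_\gamma)\p_\alpha$ annihilates $S$, and trivially all other contributions to the action.
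\end{proof}

In an evolution $a\to b$, the first class constraints in the second and third rows of the table generate no such symmetry, as observed in \cite{DH}. In a translation invariant system these rows are empty once $a$ and $b$ are far enough from $n$, and the Dirac conjecture holds.

\begin{Corollary}
Consider a uniform translation invariant system with $\dim\cp=2d$. Let $\ell_1,\dots,\ell_g$ and $\ell'_1,\dots,\ell'_h$ be the numbers of steps of the gauge bars and of the second class bars beginning at a given step.
\begin{itemize}
\item[(i)] All constraints are found after at most $d$ moves in each direction. There are $\sum\ell_k$ first class and $2\sum\ell'_k$ second class constraints, and the reduced phase space has dimension $2d-2\sum\ell_k-2\sum\ell'_k$.
\item[(ii)] The general solution contains $g$ arbitrary parameters per step, and $g$ is the number of independent first class primary post--constraints.
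\item[(iii)] On the final constraint surface, every first class constraint generates gauge transformations, each of which changes a solution at finitely many steps only.
\end{itemize}
\end{Corollary}

\begin{proof}
By theorem \ref{thm_per}, $\cp$ is the product of $R$, of $\sum\ell_k$ gauge planes and of $\sum\ell'_k$ second class planes. The final constraint surface is given by $p_\beta=0$ in the gauge planes and $q_\beta=p_\beta=0$ in the second class planes. No finite bar has more than $d$ steps, which gives (i). The primary post--constraints are the $p_\beta$ of the bars beginning at the given step. The first class ones belong to the $g$ gauge bars, whose shifts are the arbitrary parameters. This gives (ii). Finally, the flow of a first class constraint on the constraint surface moves only the $q_\beta$ of gauge planes, and every such motion is produced by shifts.
\end{proof}

\section{Conclusions}\label{sec_concl}

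Near a solution, the canonical structure of a variational discrete system is organized by its barcode, which can be computed from ranks of blocks of the Hessian.
\begin{itemize}
\item Every finite evolution is a product of bars up to resonant terms.
\item These terms are absent exactly for uniform systems. For such systems the barcode is a complete invariant, supplemented in the periodic case by one symplectic map.
\item For uniform systems, the dependence of constraints and observables on the initial and final step is determined by the position of these steps relative to the bars.
\end{itemize}
A symmetry of the linearized theory which is broken at higher order, like the pseudo gauge modes of \cite{BD}, appears as a gauge bar in a system with nonzero resonant terms. Example \ref{ex_pseudo} is a small instance.

The results have limits. They are local, and the transformations mix configuration variables with momenta. For an infinite non--periodic evolution we do not bound the size of the neighbourhoods from below uniformly in time. If such an evolution is not uniform, we obtain a normal form on every finite window, but we have not decided whether one choice of coordinates can serve all windows. Finally, we have not classified the resonant terms up to equivalence, a problem which includes the singularity theory of functions.

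\appendix

\section{Proof of theorem \ref{thm_lin}}\label{app_lin}

We use three standard facts.
\begin{itemize}
\item[(F1)] Compositions of linear Lagrangian relations are Lagrangian. The domain and range of such a relation are coisotropic, and the relation is the preimage of the graph of a symplectic isomorphism between their reduced spaces \cite{BT}.
\item[(F2)] For two flags of coisotropic subspaces of a symplectic vector space, there are linear Darboux coordinates in which each member of either flag is given by the vanishing of some of the coordinates. This is the Bruhat decomposition of the symplectic group \cite[chapter 10]{Gar}.
\item[(F3)] A coisotropic submanifold is locally given by $p_1=\dots=p_k=0$ in suitable Darboux coordinates \cite[\S21.2]{Hor}.
\end{itemize}
Adding identity moves, we may assume $\T=\Z$. By hypothesis, any statement about finitely many steps can be checked in coordinates in which these steps form a linear system. In particular, the images of germs taken below are well defined submanifolds.

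\medskip\noindent\textbf{Step 1: reduced spaces.}
For $a\le n$ let $\cc_{an}\subset\cp_n$ be the image of $\cm_{an}$. It is coisotropic by (F1). Let $R_{an}$ be its quotient by the characteristic foliation, so that $R_{nn}=\cp_n$. (A similar triangular array of spaces is used in \cite{LBW}.) For $c\le a$, the coisotropic submanifold $\cc_{cn}\subset\cc_{an}$ is a union of characteristic leaves of $\cc_{an}$. It descends to a coisotropic submanifold of $R_{an}$ whose reduced space is $R_{cn}$. We call this \emph{member $c$ of the flag} of $R_{an}$.

Let $\cd_n\subset\cp_n$ be the domain of $L_{n+1}$. By (F1), its reduced space is identified with $R_{n,n+1}$ by a map $\pi_n:\cd_n\to R_{n,n+1}$ such that
\begin{equation}\label{fib}
L_{n+1}=\{(z,z')\in\cd_n\times\cc_{n,n+1}:\ \pi_n(z)=[z']\}.
\end{equation}
For $c\le n$, the set $\cc_{c,n+1}$ is the image of $\cc_{cn}$ under $L_{n+1}$. So $\pi_n$ maps $\cd_n\cap\cc_{cn}$ onto member $c$ of the flag of $R_{n,n+1}$.

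\medskip\noindent\textbf{Step 2: the bars ending at a given step.}
Fix $n$. The nested germs $\cc_{cn}$ stabilize as $c\to-\infty$, since their dimensions do. Linearize a sufficiently long window ending at $n+1$, and apply (F2) to this flag and to $\cd_n$. A coisotropic coordinate subspace sets at most one coordinate of each canonical plane to zero. Replacing $(q,p)$ by $(p,-q)$ where necessary, we may assume that each $\cc_{cn}$ is given by the vanishing of some of the $p$'s.

Let $W_{nn}$ be the product of those planes $\beta$ in which $\cd_n$ imposes a condition, and $\cp'_n$ the product of the others. For a plane of $W_{nn}$ put $j_\beta=n$, and define $i_\beta\in[-\infty,n]$ by requiring that $p_\beta$ vanish on $\cc_{cn}$ exactly for $c<i_\beta$. If $i_\beta=-\infty$, we may also arrange that the condition imposed by $\cd_n$ is $p_\beta=0$. Each plane of $W_{nn}$ now carries the data of a bar.

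For $a\le n$ let $W_{an}$ be the product of those of these planes with $i_\beta\le a$. Give it the flag whose member $c\le a$ is $\{p_\beta=0\text{ for }i_\beta>c\}$. We have $\cd_n=\cp'_n\times\Lambda_n$ with $\Lambda_n\subset W_{nn}$ Lagrangian, and $\pi_n$ identifies $\cp'_n$ with $R_{n,n+1}$. Each $\cc_{cn}$ is a product with respect to $\cp'_n\times W_{nn}$. By step 1 we obtain a symplectomorphism
\[
\sigma_{nn}:\cp_n\to R_{n,n+1}\times W_{nn}
\]
which maps each member of the flag to the product of the corresponding members. It maps $\cd_n$ to $R_{n,n+1}\times\Lambda_n$ and turns $\pi_n$ into the first projection.

\medskip\noindent\textbf{Step 3: transport to earlier steps.}
Reducing $\sigma_{nn}$ along member $a$ of the flags gives flag preserving symplectomorphisms
\[
\sigma_{an}:R_{an}\to R_{a,n+1}\times W_{an},\qquad a\le n,
\]
and $\sigma_{an}$ is the reduction of $\sigma_{a+1,n}$ for $a<n$. For fixed $a$, the dimension of $R_{an}$ does not increase with $n$. So $W_{an}$ is a point for large $n$, and the $\sigma_{an}$ identify these $R_{an}$ with a single space $R_a$. Member $a-1$ of its flag is a coisotropic submanifold $\cc_a\subset R_a$ with reduced space $R_{a-1}$.

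Composing $\sigma_{aa},\sigma_{a,a+1},\dots$, and the same sequence without its first term, gives
\[
\Phi_a:\cp_a\to R_a\times\prod_{n\ge a}W_{an},\qquad
\Psi_a:R_{a,a+1}\to R_a\times\prod_{n\ge a+1}W_{an}.
\]
By construction $\Phi_a=(\Psi_a\times\mathrm{id})\circ\sigma_{aa}$. Moreover, $\Phi_{a+1}$ maps $\cc_{a,a+1}$ to $\cc_{a+1}\times\{p_\beta=0\text{ for }i_\beta=a+1\}$, and its reduction along this submanifold is $\Psi_a$. In these coordinates (\ref{fib}) therefore says the following about $L_{a+1}$:
\begin{itemize}
\item the planes with $j_\beta=a$ satisfy their final condition;
\item the planes with $i_\beta=a+1$ satisfy $p'_\beta=0$;
\item the other planes are carried over identically;
\item the remaining components satisfy $r'\in\cc_{a+1}$ and $r=[r']$.
\end{itemize}
So the system is the product of bars with $j_\beta<\infty$ and a residual system on the $R_a$.

\medskip\noindent\textbf{Step 4: the residual system.}
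By (F3), $R_a\cong R_{a-1}\times U_a$ with $U_a$ a product of planes, in such a way that $\cc_a=R_{a-1}\times\{p=0\}$ and the reduction is the first projection. As $a\to-\infty$ the dimension of $R_a$ stabilizes, so $U_a$ is eventually a point. Hence $R_a=R_{-\infty}\times\prod_{c\le a}U_c$. The planes of $U_c$ are bars $[c,\infty)$, and Darboux coordinates on $R_{-\infty}$ give bars $(-\infty,\infty)$. For a linear system all choices can be made linear. This proves (i).

For a periodic system, make the choices in step 2 periodically. Then step 3 is periodic as well. No plane found in step 2 has $i_\beta=-\infty$, since its translates would make $W_{0n}$ nontrivial for arbitrarily large $n$. Finally, $\dim R_a$ is both monotone and periodic, hence constant. So $\cc_a=R_a$ and the residual moves are symplectomorphisms. This proves (ii).\qed

\section{Proof of theorem \ref{thm_counter}}\label{app_counter}

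The obstruction is an accumulation of resonances, as in van Strien's example of a centre manifold that is not $C^\infty$ \cite{vS}. Take canonical pairs $(X,\Pi)$, $(\epsilon,\theta)$, $(u,\pi)$ and put $g(X)=X^2/(1-X)$. The function $2X\Pi'+\epsilon\theta'+\frac12u^2-u\,g(X)-\epsilon uu'$ generates the move
\begin{gather*}
X'=2X,\qquad 2\Pi'=\Pi+u\,\frac{dg}{dX},\qquad \epsilon'=\epsilon,\qquad\theta'=\theta+uu',\\
\pi=u-g(X)-\epsilon u',\qquad \pi'=\epsilon u .
\end{gather*}
At the origin its barcode consists of two bars $(-\infty,\infty)$ and one second class bar $[n,n]$ for each $n$. For this barcode, a resonant function vanishes both at $\lambda=0$ and at $\mu=0$, so its differential vanishes at $\lambda=\mu=0$. In a translation invariant normal form, the coordinates of the second class plane could thus be set to zero consistently. This would give a four--dimensional $C^\infty$ submanifold $\Sigma$ and a diffeomorphism $f$ of $\Sigma$, fixing the origin, whose graph lies in the move.

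Vectors tangent to $\Sigma$ at the origin extend to linearized solutions on $\Z$, so they satisfy $u=\pi=0$. Hence $(X,\Pi,\epsilon,\theta)$ are coordinates on $\Sigma$, and $u=U(X,\Pi,\epsilon,\theta)$ with $U(0)=0$ and $dU(0)=0$. Matching the two expressions for $\pi$ gives
\begin{equation}\label{inv}
U-\epsilon\,(U\circ f+U\circ f^{-1})=g(X).
\end{equation}

The surface $X=\Pi=0$ is invariant under $f$. On it, $f$ preserves $\epsilon$ and shifts $\theta$ by $U\cdot(U\circ f)$. Near the origin $|\p U/\p\theta|\le1$ and $|U|\le\frac12$, so
\[
|U\circ f^{\pm1}-U|\le|U|\,|U\circ f^{\pm1}|\le\tfrac12|U|.
\]
Then (\ref{inv}) gives $|U|\le3|\epsilon|\,|U|$, so $U=0$ on this surface near the origin.

Now fix $\epsilon=(2^m+2^{-m})^{-1}$ with $m$ large. On this slice, $X=\Pi=\theta=0$ is a fixed point of $f$, and $f(X,\Pi,\theta)=(2X,\Pi/2,\theta)$ up to terms of second order in the last two components. Since $2^k\ne\frac12$ and $2^k\neq1$ for $k\ge2$, one can solve order by order for a formal invariant curve $\Pi=A(X)$, $\theta=B(X)$ with $A,B=O(X^2)$. Let $V(X)$ be the formal series of $U$ along this curve. By (\ref{inv}),
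\[
V(X)-\epsilon\,\big(V(2X)+V(X/2)\big)=g(X).
\]
The coefficient of $X^m$ is $0$ on the left and $1$ on the right. This contradiction shows that $\Sigma$ does not exist.\qed

\end{document}
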